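\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\R{\mathbb{R}}
\def\epsilon{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill$\Box$\medskip}

\begin{document}
\title{\bf A short proof of the mean speed theorem for bistable transition fronts in unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Guo, Hamel and Sheng proved that bistable transition fronts in an exterior domain have a global mean speed, equal to the speed of the planar front. We give a short proof of this theorem from the comparison principle. A single one-dimensional profile provides a super-solution on a shrinking ball and a sub-solution on a ball of fixed size, and the latter can be steered around the obstacle. Complete propagation is a consequence of the proof and need not be assumed. The same profile gives a short proof of their mean speed theorem in domains with multiple cylindrical branches.
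\end{abstract}

\tableofcontents

\section{Introduction and main results}

We study the speed of the fronts of the Neumann problem
\be\label{eq}
\left\{\begin{array}{rcll}
u_t&=&\Delta u+f(u), & t\in\R,\ x\in\Omega,\\[3pt]
u_\nu&=&0, & t\in\R,\ x\in\partial\Omega.
\end{array}\right.
\ee
The set $\Omega\subset\R^N$, with $N\ge2$, is open, connected and unbounded. It is also smooth, by which we mean that its boundary is uniformly of class $C^{2,\beta}$ for some $\beta>0$, and $\nu$ is its outward normal. Solutions take their values in $[0,1]$.

The function $f\in C^{1,\beta}([0,1])$ satisfies
\be\label{F}
f(0)=f(1)=0,\qquad f'(0)<0,\qquad f'(1)<0,
\ee
and we continue it by its tangent lines to a $C^1$ function on $\R$. We assume that there is a planar front with speed $c_f>0$, that is, a solution of
\be\label{phi}
\phi''+c_f\phi'+f(\phi)=0\ \hbox{ and }\ 0<\phi<1\ \hbox{ in }\R,\qquad\phi(-\infty)=1,\quad\phi(+\infty)=0.
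\ee
These are the standing hypotheses of Guo, Hamel and Sheng~\cite{GHS}, and they are in force below. They hold, for instance, for $f(u)=u(1-u)(u-\theta)$ with $0<\theta<1/2$. About $\phi$ we need only the classical facts that $\phi'<0$ in $\R$ and that $\phi'$ and $\phi''$ tend to $0$ at $\pm\infty$, see~\cite{FM}.

\subsection{Transition fronts and their global mean speed}

We write $B(y,a)$ for open Euclidean balls, $d_\Omega$ for the geodesic distance in $\overline\Omega$, and
$$B_\Omega(y,a)=\{x\in\overline\Omega: d_\Omega(x,y)<a\}.$$
The distance between two sets is the infimum of the distances between their points. Since $\Omega$ is smooth and connected, $d_\Omega$ is bounded on bounded sets, and the distance between two points of $\Omega$ is the infimum of the lengths of the paths joining them inside $\Omega$.

Suppose that, for each $t\in\R$, the domain $\Omega$ is the disjoint union of two non-empty open sets $\Omega_t^+$ and $\Omega_t^-$ and of their common boundary $\Gamma_t=\partial\Omega_t^\pm\cap\Omega$. Two geometric conditions are imposed. The first one is
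\be\label{G1}
\sup_{\Omega_t^+}d_\Omega(\cdot,\Gamma_t)=\sup_{\Omega_t^-}d_\Omega(\cdot,\Gamma_t)=+\infty\quad\hbox{for all }t\in\R.
\ee
The second one is that to each $M>0$ there corresponds $r_M>0$ such that
\be\label{G2}
\forall\,t\in\R,\ \forall\,x\in\Gamma_t,\ \exists\,y^\pm\in\Omega_t^\pm,\qquad d_\Omega(x,y^\pm)\le r_M\ \hbox{ and }\ d_\Omega(y^\pm,\Gamma_t)\ge M.
\ee

\begin{definition}[Berestycki and Hamel \cite{BH}]\label{TF}
A classical solution $u:\R\times\overline\Omega\to(0,1)$ of~\eqref{eq} is a transition front connecting $0$ and $1$ if sets as above can be chosen with the following property: for each $\eta>0$ there is $M_\eta>0$ such that, whenever $d_\Omega(x,\Gamma_t)\ge M_\eta$,
\be\label{lim}
u(t,x)\ge1-\eta\ \hbox{ if }x\in\overline{\Omega_t^+},\qquad u(t,x)\le\eta\ \hbox{ if }x\in\overline{\Omega_t^-}.
\ee
The front has global mean speed $\gamma$ if $d_\Omega(\Gamma_t,\Gamma_s)/|t-s|\to\gamma$ as $|t-s|\to+\infty$.
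\end{definition}

In~\cite{BH,GHS} the interfaces $\Gamma_t$ must also be covered by a bounded number of graphs. We never use this requirement. A solution is said to \emph{propagate completely} if
\be\label{complete}
u(t,\cdot)\to1\ \hbox{ locally uniformly in $\overline\Omega$ as }t\to+\infty.
\ee

When $\Omega=\R^N$, Hamel~\cite{H} showed that all transition fronts have global mean speed $c_f$, although their level sets can have many different shapes. The paper~\cite{GHS} extends this result to the two classes of domains described next.

\subsection{Exterior domains}

Let $\Omega=\R^N\setminus K$, with $K$ compact. Berestycki, Hamel and Matano~\cite{BHM} constructed solutions that meet the obstacle $K$ as planar fronts, and found both obstacles for which~\eqref{complete} holds and obstacles for which it fails. V-shaped fronts were later treated in~\cite{GM}. The following theorem applies to fronts of any shape.

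\begin{theorem}\label{th1}
In a smooth exterior domain, every transition front of~\eqref{eq} connecting $0$ and~$1$ has global mean speed $c_f$ and propagates completely.
\end{theorem}

This contains the main result of~\cite{GHS}, namely its Theorem~1.2, where~\eqref{complete} is a hypothesis. It also contains Corollaries~1.5--1.7 there. The removal of that hypothesis is not claimed as new: Hamel and Zhang~\cite{HZ} attribute the statement above to the journal version~\cite{GHS2}. The contribution of this note is the proof. Our comparisons and our numbering of results refer to the 2018 preprint~\cite{GHS}, which is the version available to us.

\subsubsection*{The idea of the proof}

The lower estimate on $d_\Omega(\Gamma_t,\Gamma_s)$ is obtained in~\cite{GHS} by following an expanding ball in which $u$ is close to $1$. Such a ball eventually hits the obstacle. The sub-solution then has to be stopped, relayed by chains of balls, and replaced by a second one. One must also know at which times the interfaces are near $K$. This leads to six cases and requires a Harnack-type bound on the oscillations of $\Gamma_t$.

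We avoid all of this by two observations. First, it is enough to carry a value close to~$1$ from one given point to one other point. A sub-solution living on a ball of \emph{fixed} radius does so along any path traveled at a speed below $c_f$, and going around $K$ lengthens the path by a bounded amount only. Second, condition~\eqref{G2} allows both ends of the path to be taken away from $K$. Thus the solution is never examined near the obstacle, and all pairs of times are treated in the same way. Both of our barriers come from one time-independent profile, so that there is only one differential inequality to check.

\subsubsection*{Sources of the ingredients}

The perturbation of $\phi$ in Lemma~\ref{profile} is a stationary variant of the device of Fife and McLeod~\cite{FM}. Radial sub-solutions that are flat near their center go back to Aronson and Weinberger~\cite{AW}, and profiles composed with truncated distance functions are standard for singular limits, see~\cite{C}. Compactly supported sub-solutions in moving frames are a common tool for spreading, see for instance~\cite{BHN} in the monostable case. Our moving ball is a continuous version, with the sharp speed, of the chains of balls in~\cite{BHM,GHS}. Retracting super-solutions appear in~\cite{H,GHS,HR}, and the alternative used in our upper estimate is taken from~\cite{GHS}.

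\subsection{Domains with multiple cylindrical branches}

A smooth domain has $m\ge2$ cylindrical branches if, outside some ball, it coincides with the union of $m$ disjoint half-cylinders
$$\mathcal H_i=x_i+\{x\in\R^N: x\cdot e_i>0,\ x-(x\cdot e_i)e_i\in\omega_i\},\qquad 1\le i\le m,$$
where $x_i\in\R^N$, $|e_i|=1$, and $\omega_i$ is a smooth bounded connected open subset of $e_i^\perp$. A solution $u_i:\R\times\overline\Omega\to(0,1)$ of~\eqref{eq} \emph{emanates from} $\mathcal H_i$ if, as $t\to-\infty$,
\be\label{ui}
\left\{\begin{array}{ll}
u_i(t,x)-\phi(-x\cdot e_i-c_ft)\to0&\hbox{uniformly in }\overline{\mathcal H_i}\cap\overline\Omega,\\[3pt]
u_i(t,x)\to0&\hbox{uniformly in }\overline{\Omega\setminus\mathcal H_i}.
\end{array}\right.
\ee
Such a solution can be blocked at the junction~\cite{BBC}, so that a hypothesis is needed here.

\begin{theorem}\label{th2}
Let $\Omega$ be a smooth domain with $m\ge2$ cylindrical branches. Suppose that from each branch there emanates a solution $u_i$ which propagates completely. Then every transition front of~\eqref{eq} connecting $0$ and $1$ has global mean speed $c_f$ and propagates completely.
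\end{theorem}

This is~\cite[Theorem~1.9]{GHS}. We refer to~\cite{G} for the classification of these fronts and to~\cite{YSW} for combustion nonlinearities. The proof in~\cite{GHS} relies on Theorem~1.8 of that paper, about the convergence of the $u_i$ to shifted planar fronts. We neither use nor reprove that convergence result.

\medskip
\noindent{\bf Outline of the paper.} Section~\ref{sec2} contains the whole proof of Theorem~\ref{th1}. Section~\ref{sec3} adapts it to obtain Theorem~\ref{th2}.

\section{Transition fronts in exterior domains}\label{sec2}

By~\eqref{F}, we can fix $\delta\in(0,1/4)$ and $\kappa>0$ such that
\be\label{delta}
f'\le-\kappa\quad\hbox{in }(-\infty,2\delta]\cup[1-2\delta,+\infty).
\ee
We also fix an arbitrary $\epsilon\in(0,c_f/2)$ and set $c^\pm=c_f\pm2\epsilon$. Constants may depend on $\epsilon$, but never on the times $t$ and $s$.

\subsection{Key-lemmas}

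The three lemmas of this subsection hold in any smooth domain. The first one trades a small error in the speed for a profile that is constant outside a bounded interval.

\begin{lemma}\label{profile}
There are $\eta\in(0,\delta)$, $A>0$ and a nonincreasing function $\psi\in C^2(\R)$, equal to~$1$ in $(-\infty,-A]$ and to $0$ in $[A,+\infty)$, such that
\be\label{ode}
\left\{\begin{array}{ll}
\psi''+c\,\psi'+f(\psi-\eta)\ge0\ \hbox{ in }\R&\hbox{for all }c\le c_f-\epsilon,\\[3pt]
\psi''+c\,\psi'+f(\psi+\eta)\le0\ \hbox{ in }\R&\hbox{for all }c\ge c_f+\epsilon.
\end{array}\right.
\ee
\end{lemma}

\begin{proof}
Let $k>0$ be the minimum of $-\phi'$ on the compact set $\{\delta\le\phi\le1-\delta\}$, and choose $\eta\in(0,\delta)$ with $\eta\,(\kappa+\|f'\|_\infty)\le\epsilon k$. By~\eqref{phi} and the mean value theorem, at each point of $\R$ there is a number $\theta$ with $|\theta-\phi|\le\eta$ such that
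\be\label{strict}
\pm\big[\phi''+(c_f\pm\epsilon)\phi'+f(\phi\pm\eta)\big]=\epsilon\phi'+\eta f'(\theta)\le-\kappa\eta.
\ee
The inequality follows from the choice of $\eta$ where $\delta\le\phi\le1-\delta$, and from~\eqref{delta} and $\phi'<0$ elsewhere.

Take a smooth compactly supported function $\chi:\R\to[0,1]$ equal to $1$ in $[-1,1]$, and define
$$\psi_n(\xi)=-\alpha_n\int_\xi^{+\infty}\chi(\sigma/n)\,\phi'(\sigma)\,d\sigma,$$
with $\alpha_n>0$ chosen so that $\psi_n(-\infty)=1$. Each $\psi_n$ is nonincreasing and has a compactly supported derivative. Since $\phi'$ is integrable with integral $-1$, and since $\phi'$ and $\phi''$ vanish at infinity, we have $\alpha_n\to1$ and $(\psi_n,\psi_n',\psi_n'')\to(\phi,\phi',\phi'')$ uniformly in $\R$. Because of the margin $\kappa\eta$ in~\eqref{strict}, the function $\psi=\psi_n$ satisfies~\eqref{ode} with $c=c_f-\epsilon$ and $c=c_f+\epsilon$ respectively, if $n$ is large. The other values of $c$ follow from $\psi'\le0$.
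\end{proof}

From now on $\eta$, $A$ and $\psi$ are fixed. All our barriers have the form $w=\psi(\zeta)\pm\eta$, where $\zeta(\tau,x)$ is continuous and $\tau$ denotes the running time. We call $\{|\zeta|\le A\}$ the \emph{layer}. We require that $\zeta$ be $C^1$ in $\tau$ and $C^2$ in $x$ near the layer, that $|\nabla\zeta|=1$ in the layer, and that $\zeta_\nu=0$ at the points of the layer lying on $\partial\Omega$, if any. Then $w_\nu=0$ on $\partial\Omega$ and, in the layer,
$$\Delta w-w_\tau+f(w)=\psi''(\zeta)+(\Delta\zeta-\zeta_\tau)\,\psi'(\zeta)+f(\psi(\zeta)\pm\eta).$$
Outside the layer, $w$ is locally constant and~\eqref{ode} gives $\pm f(w)\le0$. Therefore
\be\label{barrier}
\left\{\begin{array}{ll}
\psi(\zeta)-\eta\ \hbox{ is a sub-solution}&\hbox{if }\Delta\zeta-\zeta_\tau\le c_f-\epsilon\hbox{ in the layer},\\[3pt]
\psi(\zeta)+\eta\ \hbox{ is a super-solution}&\hbox{if }\Delta\zeta-\zeta_\tau\ge c_f+\epsilon\hbox{ in the layer}.
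\end{array}\right.
\ee
We apply this to a moving ball and to a shrinking ball. Set
$$R=A+\frac{N-1}{\epsilon}\quad\hbox{and}\quad\rho=R+A.$$

\begin{lemma}\label{balls}
Let $u$ be a solution of~\eqref{eq} and let $t<s$.
\begin{itemize}
\item[\rm(i)] Let $X:[t,s]\to\Omega$ be a continuous, piecewise $C^1$ path with $|X'|\le c^-$ and $\overline{B(X(\tau),\rho)}\subset\Omega$ for all $\tau$. If $u(t,\cdot)\ge1-\eta$ in $B(X(t),\rho)$, then $u(s,X(s))\ge1-\eta$.
\item[\rm(ii)] Let $D=\rho+c^+(s-t)$ and $\overline{B(y,D)}\subset\Omega$. If $u(t,\cdot)\le\eta$ in $B(y,D)$, then $u(s,y)\le\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $\zeta(\tau,x)=|x-X(\tau)|-R$. In the layer, $(N-1)/\epsilon\le|x-X(\tau)|\le\rho$. Hence the layer does not meet $\partial\Omega$, and there
$$\Delta\zeta-\zeta_\tau\le\frac{N-1}{|x-X(\tau)|}+|X'(\tau)|\le c_f-\epsilon.$$
The sub-solution $\psi(\zeta)-\eta$ is at most $1-\eta$, and it equals $-\eta$ outside $B(X(\tau),\rho)$. It is thus below $u$ at time $t$. By the comparison principle, applied on each interval where $X$ is $C^1$, it is below $u$ at time $s$. Its value at $(s,X(s))$ is $\psi(-R)-\eta=1-\eta$.

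(ii) Take $\zeta(\tau,x)=R+c^+(s-\tau)-|x-y|$ for $\tau\in[t,s]$. In the layer, $(N-1)/\epsilon\le|x-y|\le D$. Again the layer does not meet $\partial\Omega$, and there
$$\Delta\zeta-\zeta_\tau=c^+-\frac{N-1}{|x-y|}\ge c_f+\epsilon.$$
The super-solution $\psi(\zeta)+\eta$ is at least $\eta$, and at time $t$ it equals $1+\eta$ outside $B(y,D)$. It is thus above $u$ at time $t$, hence at time $s$. Its value at $(s,y)$ is $\psi(R)+\eta=\eta$.
\end{proof}

The last lemma restates Definition~\ref{TF} in the form in which we use it.

\begin{lemma}\label{points}
Let $u$ be a transition front connecting $0$ and $1$, and let $a>0$.
\begin{itemize}
\item[\rm(i)] If $z\in\Omega$ and $d_\Omega(z,\Gamma_t)\ge M_\eta+a$, then either $u(t,\cdot)\ge1-\eta$ in $B_\Omega(z,a)$ or $u(t,\cdot)\le\eta$ in $B_\Omega(z,a)$, according to whether $z\in\Omega_t^+$ or $z\in\Omega_t^-$.
\item[\rm(ii)] Let $E\subset\Omega$ be such that $d_\Omega(\cdot,E)$ is bounded. There is $r>0$ such that, for all $t\in\R$ and $x\in\Gamma_t$, one can find points $y^\pm=y^\pm(t,x)\in E\cap B_\Omega(x,r)$ with
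$$u(t,\cdot)\ge1-\eta\ \hbox{ in }B_\Omega(y^+,a),\qquad u(t,\cdot)\le\eta\ \hbox{ in }B_\Omega(y^-,a).$$
\end{itemize}
\end{lemma}

\begin{proof}
(i) The set $B_\Omega(z,a)\cap\Omega$ is connected and lies at distance at least $M_\eta$ from $\Gamma_t$. It is therefore contained in one of the sets $\Omega_t^\pm$, and~\eqref{lim} applies on its closure.

(ii) Let $a'>\sup d_\Omega(\cdot,E)$. Use~\eqref{G2} with $M=M_\eta+a+a'$, and apply~(i) with radius $a+a'$ at the two points obtained. Then replace each of them by a point of $E$ at distance less than $a'$ from it. This gives the claim with $r=r_M+a'$.
\end{proof}

\subsection{Proof of Theorem~\ref{th1}}\label{sec22}

\hspace*{\parindent}{\it Step 1: some notations.} Let $K\subset B(0,L)$ and $E=\{y\in\R^N:|y|\ge L+\rho\}$. For $y\in E$ we have $\overline{B(y,\rho)}\subset\Omega$, and hence $B(y,\rho)\subset B_\Omega(y,\rho)$. The function $d_\Omega(\cdot,E)$ is bounded, since $\Omega\setminus E$ is bounded. Let $r$ and the points $y^\pm(\cdot,\cdot)$ be given by Lemma~\ref{points}~(ii) with $a=\rho$. Fix any two times $t<s$.

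\medskip
{\it Step 2: the lower estimate.} Let $x\in\Gamma_t$ and $z\in\Gamma_s$, and put $y^+=y^+(t,x)$ and $y^-=y^-(s,z)$. Join $y^+$ to $y^-$ by a segment. If the segment enters $B(0,L+\rho)$, replace the part inside this ball by an arc of a great circle. The resulting path lies in $E$, and its length is at most
$$|y^+-y^-|+\pi(L+\rho)\le d_\Omega(x,z)+2r+\pi(L+\rho).$$
This length exceeds $c^-(s-t)$. Otherwise we could travel the path during $[t,s]$ at a speed at most $c^-$, and Lemma~\ref{balls}~(i) would give $u(s,y^-)\ge1-\eta$, whereas $u(s,y^-)\le\eta$. Since $x$ and $z$ are arbitrary,
\be\label{lower}
d_\Omega(\Gamma_t,\Gamma_s)\ge c^-(s-t)-2r-\pi(L+\rho).
\ee

{\it Step 3: the upper estimate.} The interface $\Gamma_s$ is unbounded. Indeed, the exterior of a ball is connected since $N\ge2$. If $\Gamma_s$ were bounded, one of the sets $\Omega_s^\pm$ would contain such an exterior and the other would be bounded, against~\eqref{G1}.

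Let $D=\rho+c^+(s-t)$, choose $z\in\Gamma_s$ with $|z|\ge L+r+D$, and put $y^\pm=y^\pm(s,z)$. The two balls $B(y^\pm,D)$ have their closures in $\Omega$, and they are contained in $B_\Omega(z,r+D)$. Suppose that $d_\Omega(z,\Gamma_t)\ge M_\eta+r+D$. By Lemma~\ref{points}~(i), either $u(t,\cdot)\ge1-\eta$ in both balls or $u(t,\cdot)\le\eta$ in both balls. In the first case, Lemma~\ref{balls}~(i) with $X\equiv y^-$ gives $u(s,y^-)\ge1-\eta$. In the second case, Lemma~\ref{balls}~(ii) gives $u(s,y^+)\le\eta$. Each of these contradicts the choice of $y^\pm$. Hence
\be\label{upper}
d_\Omega(\Gamma_t,\Gamma_s)\le d_\Omega(z,\Gamma_t)\le c^+(s-t)+M_\eta+r+\rho.
\ee
Divide~\eqref{lower} and~\eqref{upper} by $s-t$, let $s-t\to+\infty$, and then let $\epsilon\to0$. This shows that $u$ has global mean speed $c_f$.

\medskip
{\it Step 4: complete propagation.} Keep one value of $\epsilon$, pick $x\in\Gamma_0$ and put $y=y^+(0,x)$. Lemma~\ref{balls}~(i) with $X\equiv y$ gives $u(s,y)\ge1-\eta$ for all $s>0$, while the lower estimate gives $d_\Omega(y,\Gamma_s)\to+\infty$ as $s\to+\infty$. By~\eqref{lim}, $y\in\Omega_s^+$ for large $s$. So each ball $B_\Omega(y,a)$ eventually lies in $\overline{\Omega_s^+}$, and its distance from $\Gamma_s$ tends to $+\infty$. Definition~\ref{TF} then yields~\eqref{complete}.\hfill$\Box$

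\begin{remark}{\rm
The solutions of~\cite{BHM} which do not propagate completely are presented in~\cite{GHS} as transition fronts connecting $0$ and $1$ without a mean speed. They do not contradict Theorem~\ref{th1}. The sets proposed there keep a fixed bounded component of $\Omega_t^-$ around $K$, and~\eqref{G2} fails on its boundary as $t\to+\infty$.

These solutions connect $0$ to a steady state $p$ with $p(x)\to1$ as $|x|\to+\infty$, in the sense that $u\ge1-\eta$ is replaced by $|u-p|\le\eta$ in~\eqref{lim}. Steps~1--3 show that all such fronts have global mean speed $c_f$ too, a result attributed to~\cite{GHS2} in~\cite{YS}. Indeed, these steps use the values of $u$ outside $B(0,L)$ only. It suffices to take $L$ so large that $p\ge1-\eta/2$ there, and to use $M_{\eta/2}$ in place of $M_\eta$.}
\end{remark}

\section{Transition fronts in domains with multiple branches}\label{sec3}

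We now work under the hypotheses of Theorem~\ref{th2}, with $c^\pm$, $\eta$, $A$, $\psi$, $R$ and $\rho$ as above. For $L$ large, the sets $Q_i=\{x\in\overline{\mathcal H_i}: x\cdot e_i>L\}$ are disjoint straight half-cylinders, open relative to $\overline\Omega$, and the junction $Q_0=\overline\Omega\setminus(Q_1\cup\dots\cup Q_m)$ is compact. Define the height $h$ by $h(x)=x\cdot e_i-L$ in $Q_i$ for $1\le i\le m$ and by $h=0$ in $Q_0$. Set
$$d_*(x,y)=\left\{\begin{array}{ll}|h(x)-h(y)|&\hbox{if $x$ and $y$ belong to the same }Q_i,\\[3pt] h(x)+h(y)&\hbox{otherwise.}\end{array}\right.$$
The junction and the cross sections have bounded geodesic diameters, and a path can leave a branch only through its base. So there is $C_0>0$ such that
\be\label{dstar}
d_*\le d_\Omega\le d_*+C_0.
\ee

Let $E=\{y\in\Omega: h(y)\ge\rho+1\}$. For $y\in E$, the function $d_*(\cdot,y)$ is continuous. Near any point where its value is neither $0$ nor $h(y)$, it equals $\pm x\cdot e_j$ plus a constant in some branch $Q_j$. At such points it is smooth and harmonic, with unit gradient and with zero normal derivative on $\partial\Omega$. Consequently, \eqref{barrier} can be used with $d_*$ in place of the Euclidean distance, provided that the layer avoids the two values $0$ and $h(y)$.

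\subsection{Key-lemmas}

For $y\in E$, let $b_y=\psi(d_*(\cdot,y)-R)-\eta$. This function depends only on the branch and the height of $y$. It is at most $1-\eta$, it equals $1-\eta$ on the cross section through $y$, and it equals $-\eta$ where $d_*(\cdot,y)\ge\rho$. In its layer, $0<d_*(\cdot,y)\le\rho<h(y)$. By~\eqref{barrier}, we obtain a sub-solution by letting $y$ move along a branch, within $E$, at a speed at most $c^-$. Hence, for any solution $u$ on the time interval $[t,s]$ and any $y,y'\in E$ in the same branch,
\be\label{along}
u(t,\cdot)\ge b_y\ \hbox{ and }\ c^-(s-t)\ge d_*(y,y')\quad\Longrightarrow\quad u(s,\cdot)\ge b_{y'}.
\ee
The next lemma says that changing branches costs a bounded time. It is the only place where the solutions $u_i$ are used.

\begin{lemma}\label{cross}
There is $T>0$ such that, for any solution $u$ of~\eqref{eq} and any $y,y'\in E$,
$$u(t,\cdot)\ge b_y\ \hbox{ and }\ c^-(s-t-T)\ge d_*(y,y')\quad\Longrightarrow\quad u(s,\cdot)\ge b_{y'}.$$
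\end{lemma}

\begin{proof}
By~\eqref{along}, we can move down the branch of $y$ to the height $\rho+1$, and up the branch of $y'$ from that height. It is therefore enough to find $T$ such that $u(t,\cdot)\ge b_y$ implies $u(t+T,\cdot)\ge b_{y'}$ whenever $h(y)=h(y')=\rho+1$.

Let such a point $y$ belong to $Q_i$, and let $v$ solve the Cauchy problem for~\eqref{eq} with $v(0,\cdot)=\max(b_y,0)$. By~\eqref{along}, $v(\tau,\cdot)\ge v(0,\cdot)$ for all $\tau>0$, so that $v$ is nondecreasing in time. By parabolic estimates, it converges locally uniformly to a steady state $p$ with $0\le p\le1$. By~\eqref{along} again, $p\ge1-\eta$ in the set $Q_i'=\{x\in Q_i:h(x)\ge\rho+1\}$.

We claim that $p\equiv1$. By~\eqref{ui}, there is $t_0$ such that $u_i(\tau,\cdot)\le\eta$ outside $Q_i'$ for all $\tau\le t_0$. At these times, wherever $w=u_i-p$ is positive, the values of $u_i$ and $p$ are either both in $[0,\eta]$ or both in $[1-\eta,1]$. Thus~\eqref{delta} gives $w_\tau-\Delta w\le-\kappa w$ wherever $w>0$. Since $w\le1$ and $w_\nu=0$, the maximum principle yields
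$$w(t_0,\cdot)\le e^{-\kappa(t_0-t_1)}\quad\hbox{for all }t_1<t_0.$$
Letting $t_1\to-\infty$, we find $u_i(t_0,\cdot)\le p$. By comparison, $u_i\le p$ at all later times. As $u_i$ propagates completely, the claim follows.

Only $m$ different functions $v$ occur. So there is a time $T$ at which all of them are at least $1-\eta$ in the compact set $\{h\le2\rho+1\}$. Then $v(T,\cdot)\ge b_{y'}$ whenever $h(y')=\rho+1$. Finally, $u(t,\cdot)\ge b_y$ implies $u(t,\cdot)\ge v(0,\cdot)$, and hence $u(t+T,\cdot)\ge v(T,\cdot)$.
\end{proof}

For the shrinking ball, we let the layer jump over the junction.

\begin{lemma}\label{shrink}
Let $u$ be a solution of~\eqref{eq}, let $y\in E$, $t<s$ and $D=3\rho+c^+(s-t)$. If $u(t,\cdot)\le\eta$ in $\{d_*(\cdot,y)<D\}$, then $u(s,y)\le\eta$.
\end{lemma}

\begin{proof}
For $\tau\in[t,s]$, put $\mu(\tau)=R+c^+(s-\tau)$ and
$$\lambda(\tau)=\left\{\begin{array}{ll}\mu(\tau)+2R&\hbox{if }\mu(\tau)>h(y)-R,\\[3pt]\mu(\tau)&\hbox{otherwise.}\end{array}\right.$$
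Then $\lambda\ge R$ and $|\lambda-h(y)|\ge R$. Since $R>A$, the layer of $\zeta(\tau,x)=\lambda(\tau)-d_*(x,y)$ avoids the values $0$ and $h(y)$ of $d_*(\cdot,y)$. Except for at most one downward jump of $\lambda$, we have $\Delta\zeta-\zeta_\tau=c^+$ in the layer, so that $\psi(\zeta)+\eta$ is a super-solution. At the jump this function does not decrease, because $\psi$ is nonincreasing.

At time $t$, the super-solution is at least $\eta$ everywhere. It equals $1+\eta$ where $d_*(\cdot,y)\ge D$, because $\lambda(t)\le D-A$. It is thus above $u$ at time $t$, and it remains so before and after the jump. Its value at $(s,y)$ is $\psi(\lambda(s))+\eta=\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{th2}}

\hspace*{\parindent}{\it Step 1: some notations.} The set $\Omega\setminus E$ is bounded, so Lemma~\ref{points}~(ii) applies with $a=\rho+C_0$. It provides $r$ and the points $y^\pm(\cdot,\cdot)\in E$. Fix $t<s$.

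\medskip
{\it Step 2: the lower estimate.} Let $x\in\Gamma_t$, $z\in\Gamma_s$, $y^+=y^+(t,x)$ and $y^-=y^-(s,z)$. By~\eqref{dstar}, we have $u(t,\cdot)\ge b_{y^+}$. On the other hand, $u(s,y^-)\le\eta<b_{y^-}(y^-)$. Lemma~\ref{cross} therefore forces
$$c^-(s-t-T)<d_*(y^+,y^-)\le d_\Omega(x,z)+2r.$$
Hence $d_\Omega(\Gamma_t,\Gamma_s)\ge c^-(s-t-T)-2r$.

\medskip
{\it Step 3: the upper estimate.} Let $D=3\rho+c^+(s-t)$, take any $z\in\Gamma_s$ and put $y^\pm=y^\pm(s,z)$. By~\eqref{dstar}, the two sets $\{d_*(\cdot,y^\pm)<D\}$ are contained in $B_\Omega(z,r+C_0+D)$. Suppose that $d_\Omega(z,\Gamma_t)\ge M_\eta+r+C_0+D$. By Lemma~\ref{points}~(i), either $u(t,\cdot)\ge1-\eta$ in both sets or $u(t,\cdot)\le\eta$ in both sets. In the first case $u(t,\cdot)\ge b_{y^-}$, and~\eqref{along} gives $u(s,y^-)\ge1-\eta$. In the second case, Lemma~\ref{shrink} gives $u(s,y^+)\le\eta$. Both conclusions contradict the choice of $y^\pm$, so that
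$$d_\Omega(\Gamma_t,\Gamma_s)\le c^+(s-t)+M_\eta+r+C_0+3\rho.$$

Since $\epsilon$ is arbitrary, the two estimates show that $u$ has global mean speed $c_f$. Complete propagation follows as in Step~4 of Section~\ref{sec22}, with~\eqref{along} in place of Lemma~\ref{balls}~(i).\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AW} D.G. Aronson, H.F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, {\it Adv. Math.} {\bf 30} (1978), 33--76.

\bibitem{BBC} H. Berestycki, J. Bouhours, G. Chapuisat, Front blocking and propagation in cylinders with varying cross section, {\it Calc. Var. Partial Differential Equations} {\bf 55} (2016), Art.~44.

\bibitem{BH} H. Berestycki, F. Hamel, Generalized transition waves and their properties, {\it Comm. Pure Appl. Math.} {\bf 65} (2012), 592--648.

\bibitem{BHM} H. Berestycki, F. Hamel, H. Matano, Bistable traveling waves around an obstacle, {\it Comm. Pure Appl. Math.} {\bf 62} (2009), 729--788.

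\bibitem{BHN} H. Berestycki, F. Hamel, G. Nadin, Asymptotic spreading in heterogeneous diffusive excitable media, {\it J. Funct. Anal.} {\bf 255} (2008), 2146--2189.

\bibitem{C} X. Chen, Generation and propagation of interfaces in reaction-diffusion equations, {\it J.~Differential Equations} {\bf 96} (1992), 116--141.

\bibitem{FM} P.C. Fife, J.B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, {\it Arch. Ration. Mech. Anal.} {\bf 65} (1977), 335--361.

\bibitem{G} H. Guo, Transition fronts in unbounded domains with multiple branches, arXiv:1910.06455.

\bibitem{GHS} H. Guo, F. Hamel, W.-J. Sheng, On the mean speed of bistable transition fronts in unbounded domains, preprint, August 2018, arXiv:1808.03439.

\bibitem{GHS2} H. Guo, F. Hamel, W.-J. Sheng, On the mean speed of bistable transition fronts in unbounded domains, {\it J. Math. Pures Appl.} {\bf 136} (2020), 92--157.

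\bibitem{GM} H. Guo, H. Monobe, V-shaped fronts around an obstacle, {\it Math. Ann.} {\bf 379} (2021), 661--689.

\bibitem{H} F. Hamel, Bistable transition fronts in $\R^N$, {\it Adv. Math.} {\bf 289} (2016), 279--344.

\bibitem{HR} F. Hamel, L. Rossi, Spreading speeds and spreading sets of reaction-diffusion equations, arXiv:2105.08344.

\bibitem{HZ} F. Hamel, M. Zhang, Reaction-diffusion fronts in funnel-shaped domains, arXiv:2102.08017.

\bibitem{YS} Y.-Y. Yan, W.-J. Sheng, Transition fronts of monotone bistable reaction-diffusion systems around an obstacle, arXiv:2603.22890.

\bibitem{YSW} Y.-Y. Yan, W.-J. Sheng, Z.-C. Wang, Transition fronts of combustion reaction-diffusion equations in domains with multiple cylindrical branches, arXiv:2603.22907.

\end{thebibliography}
\end{document}
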